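\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bdom}{\omega^{\leq\omega}}
\newcommand{\cdom}{n^{\leq\omega}}

\title{Non-Collapse of the Effective Wadge Hierarchy\\ by Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Selivanov's theorem that the effective Wadge hierarchy of $k$-partitions of $\bbN$ strongly does not collapse, for $2\leq k\leq\omega$. A duality for finite labeled trees reduces the theorem to Cantor's diagonal argument. From computability theory we need only universal sets and the reduction property. The same argument gives strong uniform non-collapse in the Cantor and Baire spaces and domains, and in intervals of reals.
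\end{abstract}

\section{Introduction}\label{in}

The usual way to separate the levels of a hierarchy of sets is to diagonalize a universal set and take the complement. For hierarchies of $k$-partitions this method seems unavailable: a $k$-partition has no complement, and for $k>2$ the levels form a complicated poset. In this paper we show that it does work for the effective Wadge hierarchy (EWH).

The levels $\Sigma(X,T)$ of the EWH in a space $X$ are named by iterated labeled trees $T$, which carry a preorder $\leq_h$ \cite{s12,s19}. Selivanov \cite[Theorem 2]{s21} proved that the EWH in $\bbN$ strongly does not collapse: each $\Sigma(\bbN,T)$ has a member lying in no $\Sigma(\bbN,V)$ with $T\not\leq_hV$. His proof, the only one known to us, builds complete $k$-partitions by a ternary jump operation and then compares them. It relies on a list of properties of this operation from \cite{s83}, on relativized precomplete numberings, and on the double recursion theorem. The uniform non-collapse in the Baire space and related spaces is deduced in \cite{s21} from a different source, the work of Kihara and Montalb\'an \cite{km19}.

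Our proof needs none of these tools. We observe that if there is no label-preserving monotone map from $T$ to $V$, then there is a monotone map from $V$ to $T$ which changes every label. This map takes the place of complementation: it turns any $B\in\Sigma(\bbN,V)$ into some $A\in\Sigma(\bbN,T)$ that differs from $B$ at every point. But the diagonal member of $\Sigma(\bbN,T)$ agrees somewhere with every $A\in\Sigma(\bbN,T)$, so it is not in $\Sigma(\bbN,V)$.

Several ideas come from earlier work. The alternative for trees is a finite analogue of Wadge's lemma \cite{wad83} and of its many-valued form \cite{ems}. For sets, inclusions between classes have been analysed through games on their descriptions by Greenberg and Turetsky \cite{gt} and by Greenberg, Qi and Turetsky \cite{gqt}; this is the closest method we know. The top-down reduction of a tree of sets, and the use of universal sets to obtain complete $k$-partitions, appear in \cite{s19}. Our multi-valued tuples are a variant of the flowcharts of Kihara and Sasaki \cite{ks}. What we add is the duality for iterated trees (Proposition \ref{dual}) and its use in diagonalization. Apart from the textbook facts in Subsection \ref{efhier}, everything we use is proved below.

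Section \ref{prel} contains notation and the duality, and Section \ref{ewh} the definition of the EWH. In Section \ref{ncol} we construct the substitute for complementation, and in Section \ref{nat} we prove Selivanov's theorem. The rest of the paper is supplementary. We check that our witnesses are complete in their levels, and in Section \ref{other} we recover the uniform non-collapse theorems of \cite{s21}. There we also treat the intervals of $\mathbb{R}$ and, for $k\geq3$, the Scott domain, which were left open in \cite{s21}. We do not discuss the algebra generated by the jump operation or the infinitary boldface hierarchy, which are also considered in that paper.

\section{Preliminaries}\label{prel}

Throughout, $2\leq k\leq\omega$ and $\bar{k}=\{i\mid i<k\}$. A {\em $k$-partition} of $X$ is a function $X\to\bar{k}$. The Cantor and Baire spaces are denoted by $\calC$ and $\calN$.

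\subsection{Effective hierarchies}\label{efhier}

By an effective space we mean an effective countably based $T_0$-space, as in \cite{s21}. In such a space $X$, the class $\Sigma^0_1(X)$ consists of the effectively open sets, and $\Sigma^0_{2+n}(X)$ of the effective unions of differences of $\Sigma^0_{1+n}(X)$-sets. For $X=\bbN$, the only case needed before Section \ref{other}, this is the arithmetical hierarchy. Dropping effectivity gives the classes $\bfSig^0_{1+n}(X)$. The lightface classes are closed under computable preimages, and the boldface ones under continuous preimages.

A {\em reduct} of $C_0,\ldots,C_l$ is a sequence of pairwise disjoint sets $C'_i\subseteq C_i$ with the same union. A class has the {\em reduction property} if every finite sequence in the class has a reduct in the class. We use two standard facts (see \cite{ro67,mo09}).

\begin{itemize}
\item[(R)] The classes $\Sigma^0_{1+n}(X)$ and $\bfSig^0_{1+n}(X)$ have the reduction property whenever $n>0$ or $X\in\{\bbN,\calC\}$. (Write the given sets as unions of differences, or of basic clopen sets if $n=0$. List all these pieces in one sequence, and subtract from each piece the earlier ones.)
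\item[(U)] For $X\in\{\bbN,\calC\}$ and $n<\omega$ there is $S^n\in\Sigma^0_{1+n}(X\times X)$ whose sections $S^n_e=\{x\mid(e,x)\in S^n\}$ include all $\Sigma^0_{1+n}$-sets if $X=\bbN$, and all $\bfSig^0_{1+n}$-sets if $X=\calC$. For $X=\bbN$ we take $S^n_e$ to be the $e$-th set c.e.\ in $\emptyset^{(n)}$.
\end{itemize}

\subsection{Labeled trees}\label{trees}

A {\em tree} is a finite nonempty set of finite strings over $\omega$ that is closed under prefixes. It is ordered by the prefix relation $\sqsubseteq$, and its root is the empty string $\varepsilon$. Let $\calT_0(\bar{k})=\bar{k}$, and let $\calT_{m+1}(\bar{k})$ consist of the pairs $(T,t)$ where $T$ is a tree and $t:T\to\calT_m(\bar{k})$. We often write $T$ for $(T,t)$. For $\tau\in T$, the labeled subtree formed by $\tau$ and its extensions is denoted by $T(\tau)$.

Any binary relation $R$ on $\bar{k}$ lifts to a relation $\leq_R$ on each $\calT_m(\bar{k})$. For $m=0$ it is $R$. For $m>0$ we put $(T,t)\leq_R(V,v)$ if there is a monotone $f:T\to V$ with $t(\tau)\leq_Rv(f(\tau))$ for all $\tau\in T$. The map $f$ need not be injective or preserve the root. We need two instances: equality, which gives the {\em $h$-preorder} $\leq_h$, and inequality, which gives a relation $\leq_{\neq}$.

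Replacing every innermost label $i<k$ by the one-node tree labeled $i$ embeds $(\calT_m(\bar{k});\leq_h)$ into $(\calT_{m+1}(\bar{k});\leq_h)$. We call this {\em padding}. Two members of $\calT_\omega(\bar{k})=\bigcup_m\calT_m(\bar{k})$ are compared under $\leq_h$ by padding them into a common $\calT_m(\bar{k})$.

The following duality is the key to the paper.

\begin{Proposition}\label{dual}
For all $T,V\in\calT_m(\bar{k})$, if $T\not\leq_hV$ then $V\leq_{\neq}T$.
\end{Proposition}

{\em Proof.} We use induction on $m$, the case $m=0$ being trivial. Let $m>0$ and $(T,t)\not\leq_h(V,v)$. For $\sigma\in V$ put
$$B_\sigma=\{\tau\in T\mid T(\tau)\not\leq_hV(\sigma)\}.$$
Then $\varepsilon\in B_\varepsilon$, and $B_\sigma\subseteq B_{\sigma i}$ for $\sigma i\in V$, because $V(\sigma i)\subseteq V(\sigma)$. So we can choose a maximal element $g(\varepsilon)$ of $B_\varepsilon$ and then, recursively, a maximal element $g(\sigma i)$ of $B_{\sigma i}$ extending $g(\sigma)$. This defines a monotone map $g:V\to T$.

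Fix $\sigma\in V$ and let $\tau=g(\sigma)$. By maximality, for each $\tau i\in T$ there is a map witnessing $T(\tau i)\leq_hV(\sigma)$. If $t(\tau)\leq_hv(\sigma)$, these maps together with $\tau\mapsto\sigma$ witness $T(\tau)\leq_hV(\sigma)$, contrary to $\tau\in B_\sigma$. Hence $t(\tau)\not\leq_hv(\sigma)$, and so $v(\sigma)\leq_{\neq}t(\tau)$ by induction. Thus $g$ witnesses $V\leq_{\neq}T$.
\qed

\section{Effective Wadge hierarchy}\label{ewh}

Here we recall the definition of the hierarchy from \cite{s12,s19,s21} and put it in a form suited to diagonalization.

A {\em base} in a set $X$ is a sequence $\calL=\{\calL_n\}_{n<\omega}$ of classes of subsets of $X$ such that each $\calL_n$ contains $\emptyset$ and $X$ and is closed under $\cup$ and $\cap$, and $\calL_{n+1}$ contains all $\calL_n$-sets and their complements. Its {\em shift} is the base $\calL^1=\{\calL_{1+n}\}_{n<\omega}$. A base is {\em reducible} if all its classes have the reduction property. For sets $U_\tau$ indexed by a tree $T$, the {\em components} are the sets $\tilde{U}_\tau=U_\tau\setminus\bigcup\{U_\rho\mid\tau\sqsubset\rho\in T\}$. The family $\{U_\tau\}$ is {\em monotone} if $U_\tau\supseteq U_\rho$ whenever $\tau\sqsubseteq\rho$.

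\begin{Definition}\label{fh}
For a base $\calL$ in $X$ and $Y\subseteq X$, the class $\calL(Y,T)$ of $k$-partitions of $Y$ is defined by induction. For $T=i<k$ its only member is the constant function $i$. For $(T,t)\in\calT_{m+1}(\bar{k})$ we put $A\in\calL(Y,T)$ if there is a monotone family $\{U_\tau\}_{\tau\in T}$ of traces of $\calL_0$-sets on $Y$ such that $U_\varepsilon=Y$ and $A|_{\tilde{U}_\tau}\in\calL^1(\tilde{U}_\tau,t(\tau))$ for all $\tau\in T$.
\end{Definition}

For the bases $\{\Sigma^0_{1+n}(X)\}_n$ and $\{\bfSig^0_{1+n}(X)\}_n$, the class $\calL(X,T)$ is written $\Sigma(X,T)$ and $\bfSig(X,T)$, respectively. The {\em EWH in $X$} is the family $\{\Sigma(X,T)\}_{T\in\calT_\omega(\bar{k})}$.

Padding does not change $\calL(Y,T)$, since $i$ and the one-node tree labeled $i$ name the same class. Also, the word ``monotone'' may be deleted from the definition, since replacing each $U_\tau$ by $\bigcup_{\rho\sqsupseteq\tau}U_\rho$ does not change the components.

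We now collect all the sets occurring in Definition \ref{fh} into one finite tuple. We impose no consistency condition on these sets, so a tuple may take several values at a point.

\begin{Definition}\label{tuple}
We define the {\em $T$-tuples $F$ in $\calL$} and their sets of values $F(x)\subseteq\bar{k}$, $x\in X$, by induction. For $T=i<k$ there is one $T$-tuple; it has no entries, and $F(x)=\{i\}$. For $(T,t)\in\calT_{m+1}(\bar{k})$, a $T$-tuple is $F=(\{U_\tau\}_{\tau\in T},\{F_\tau\}_{\tau\in T})$, where $U_\varepsilon=X$, the other $U_\tau$ are arbitrary $\calL_0$-sets, and $F_\tau$ is a $t(\tau)$-tuple in $\calL^1$. Its {\em entries} are the $U_\tau$ with $\tau\neq\varepsilon$ and the entries of all the $F_\tau$, and
$$F(x)=\bigcup\{F_\tau(x)\mid x\in\tilde{U}_\tau\}.$$
We say that $F$ {\em determines} $A:Y\to\bar{k}$ if $F(x)=\{A(x)\}$ for all $x\in Y$.
\end{Definition}

Listing the entries in a fixed order, we identify the $T$-tuples with the elements $(F^1,\ldots,F^r)$ of a full product $\calL_{n_1}\times\cdots\times\calL_{n_r}$. The sequence $(n_1,\ldots,n_r)$ depends only on $T$, and we call it the {\em type} of $T$.

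\begin{Proposition}\label{local}
\begin{enumerate}
\item For a $T$-tuple $F$, the set $F(x)$ is nonempty and depends only on $T$ and on $\{j\mid x\in F^j\}$.
\item A function $A:Y\to\bar{k}$ is in $\calL(Y,T)$ iff some $T$-tuple in $\calL$ determines it.
\end{enumerate}
\end{Proposition}

{\em Proof.} We use induction on $m$, where $T\in\calT_m(\bar{k})$. Both items are trivial for $m=0$, so let $m>0$.

(1) We have $x\in\tilde{U}_\tau$ iff $\tau$ is maximal in the nonempty set $\{\rho\mid x\in U_\rho\}$. Now apply the induction hypothesis to the $F_\tau$.

(2) By (1) and its proof, $F(x)=\{A(x)\}$ iff $F_\tau(x)=\{A(x)\}$ for all $\tau$ with $x\in\tilde{U}_\tau$. So $F$ determines $A$ iff each $F_\tau$ determines the restriction of $A$ to $Y\cap\tilde{U}_\tau$. By induction, for given sets $U_\tau$, such tuples $F_\tau$ exist iff these restrictions lie in the classes $\calL^1(Y\cap\tilde{U}_\tau,t(\tau))$. This is the condition of Definition \ref{fh} for the family $\{Y\cap U_\tau\}$, with ``monotone'' deleted.
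\qed

\medskip

Taking preimages of the entries, we see that $A\in\Sigma(X,T)$ implies $A\circ f\in\Sigma(Z,T)$ for every computable $f:Z\to X$. The same holds for the boldface levels and continuous $f$.

The reduction property is used only to choose one component for each point, as in \cite{s19}.

\begin{Proposition}\label{red}
Let $\calL$ be reducible, $V$ a tree, and $\{U_\sigma\}_{\sigma\in V}$ a family of $\calL_0$-sets with $U_\varepsilon=X$. Then there is $p:X\to V$ such that $x\in\tilde{U}_{p(x)}$ for all $x$, and all the sets $P_\sigma=\{x\mid\sigma\sqsubseteq p(x)\}$ are in $\calL_0$.
\end{Proposition}

{\em Proof.} We may assume that the family is monotone. Put $P_\varepsilon=X$ and, given $P_\sigma$, let $(P_{\sigma i})_i$ be a reduct in $\calL_0$ of $(P_\sigma\cap U_{\sigma i})_i$, where $\sigma i$ ranges over the children of $\sigma$. For each $x$, the nodes $\sigma$ with $x\in P_\sigma$ form a path starting at the root. Let $p(x)$ be its last node. For $\sigma=p(x)$, the point $x$ lies in $P_\sigma\subseteq U_\sigma$ and in no $P_{\sigma i}$, hence in no $U_{\sigma i}$. By monotonicity, $x\in\tilde{U}_\sigma$.
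\qed

\section{Non-collapse property}\label{ncol}

Following \cite{s21}, we say that the EWH in $X$ {\em does not collapse} if $\Sigma(X,T)\not\subseteq\Sigma(X,V)$ whenever $T\not\leq_hV$. It {\em strongly does not collapse} if, for all $T\in\calT_\omega(\bar{k})$,
$$\Sigma(X,T)\not\subseteq\bigcup\{\Sigma(X,V)\mid V\in\calT_\omega(\bar{k}),\ T\not\leq_hV\}.$$
It {\em strongly uniformly does not collapse} if this remains true with $\bfSig(X,V)$ on the right. The last property implies the strong non-collapse of both $\{\Sigma(X,T)\}$ and $\{\bfSig(X,T)\}$.

The next proposition transports $k$-partitions along a map of trees.

\begin{Proposition}\label{transfer}
Let $\calL$ be a reducible base in $X$, let $R$ be a binary relation on $\bar{k}$, and let $V,T\in\calT_m(\bar{k})$ satisfy $V\leq_RT$. For every $V$-tuple $F$ in $\calL$ there is $A\in\calL(X,T)$ such that
$$\forall x\in X\ \exists i\in F(x)\ \bigl(i\mathrel{R}A(x)\bigr).$$
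\end{Proposition}

{\em Proof.} We use induction on $m$, for all bases at once. For $m=0$ take the constant function with value $T$. Let $m>0$, let $g$ witness $(V,v)\leq_R(T,t)$, and let $F=(\{U_\sigma\},\{F_\sigma\})$. Take $p$ and $P_\sigma$ from Proposition \ref{red}. For each $\sigma\in V$, the induction hypothesis applied to $F_\sigma$ gives some $A_\sigma\in\calL^1(X,t(g(\sigma)))$. Put
$$A(x)=A_{p(x)}(x).$$
Since $F_{p(x)}(x)\subseteq F(x)$, this $A$ is related to $F$ as required.

It remains to find a $T$-tuple $H=(\{W_\tau\},\{H_\tau\})$ determining $A$. Put $W_\tau=\{x\mid\tau\sqsubseteq g(p(x))\}$. Then $W_\varepsilon=X$, and $x\in\tilde{W}_\tau$ iff $\tau=g(p(x))$. As $g$ is monotone, $W_\tau=\bigcup\{P_\sigma\mid\tau\sqsubseteq g(\sigma)\}\in\calL_0$. Let $G_\sigma$ be a $t(g(\sigma))$-tuple in $\calL^1$ determining $A_\sigma$, and define $H_\tau$ entry by entry:
$$H^j_\tau=\bigcup\{p^{-1}(\sigma)\cap G^j_\sigma\mid\sigma\in V,\ g(\sigma)=\tau\}.$$
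This is a $t(\tau)$-tuple in $\calL^1$, because $p^{-1}(\sigma)=\tilde{P}_\sigma\in\calL_1$. If $\sigma=p(x)$ and $\tau=g(\sigma)$, then $x\in H^j_\tau$ iff $x\in G^j_\sigma$, for every $j$. By Proposition \ref{local}(1), $H(x)=H_\tau(x)=G_\sigma(x)=\{A(x)\}$.
\qed

\begin{Corollary}\label{compl}
Let $\calL$ be a reducible base in $X$ and $T,V\in\calT_\omega(\bar{k})$.
\begin{enumerate}
\item For every $T$-tuple $F$ in $\calL$ there is $D\in\calL(X,T)$ with $D(x)\in F(x)$ for all $x$.
\item If $V\leq_hT$ then $\calL(X,V)\subseteq\calL(X,T)$.
\item If $T\not\leq_hV$, then for every $B\in\calL(X,V)$ there is $A\in\calL(X,T)$ with $A(x)\neq B(x)$ for all $x$.
\end{enumerate}
\end{Corollary}

{\em Proof.} Pad $T$ and $V$ into a common $\calT_m(\bar{k})$. Items (1) and (2) follow from Proposition \ref{transfer} with equality as $R$, applied to $T\leq_hT$ and to $V\leq_hT$, respectively. In (3) we have $V\leq_{\neq}T$ by Proposition \ref{dual}, and we apply Proposition \ref{transfer}, with inequality as $R$, to a $V$-tuple determining $B$.
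\qed

\section{Effective Wadge hierarchy in $\bbN$}\label{nat}

We can now prove Selivanov's theorem \cite[Theorem 2]{s21}.

\begin{Theorem}\label{main}
For every $2\leq k\leq\omega$, the EWH of $k$-partitions in $\bbN$ strongly does not collapse.
\end{Theorem}

{\em Proof.} The base $\{\Sigma^0_{1+n}(\bbN)\}_n$ is reducible by (R). Let $T\in\calT_\omega(\bar{k})$ have type $(n_1,\ldots,n_r)$, and let $x\mapsto(\pi_1(x),\ldots,\pi_r(x))$ be a computable surjection from $\bbN$ onto $\bbN^r$. The diagonal sets
$$K^j=\{x\mid x\in S^{n_j}_{\pi_j(x)}\},\qquad 1\leq j\leq r,$$
form a $T$-tuple $K$ in this base. By Corollary \ref{compl}(1) there is $D_T\in\Sigma(\bbN,T)$ with $D_T(x)\in K(x)$ for all $x$.

Let $A\in\Sigma(\bbN,T)$ be determined by a $T$-tuple $F$. By (U) there is $e$ with $F^j=S^{n_j}_{\pi_j(e)}$ for all $j$. Then $e\in K^j$ iff $e\in F^j$, so by Proposition \ref{local}(1)
$$D_T(e)\in K(e)=F(e)=\{A(e)\}.$$
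Thus no member of $\Sigma(\bbN,T)$ differs from $D_T$ at every point. By Corollary \ref{compl}(3), $D_T\notin\Sigma(\bbN,V)$ whenever $T\not\leq_hV$.
\qed

\medskip

With Corollary \ref{compl}(2), this shows that $\Sigma(\bbN,T)\subseteq\Sigma(\bbN,V)$ iff $T\leq_hV$. Completeness played no part in the proof, but our witnesses have this property, as do those of \cite{s21}.

\begin{Theorem}\label{complete}
For every $T\in\calT_\omega(\bar{k})$, the level $\Sigma(\bbN,T)$ consists exactly of the $k$-partitions $D_T\circ h$ with $h:\bbN\to\bbN$ computable.
\end{Theorem}

{\em Proof.} Each $D_T\circ h$ is in $\Sigma(\bbN,T)$ by the remark after Proposition \ref{local}. Conversely, let a $T$-tuple $F$ determine $A\in\Sigma(\bbN,T)$. By the $s$-$m$-$n$ theorem there is a computable $h$ such that, for all $j$, the set $S^{n_j}_{\pi_j(h(x))}$ is $\bbN$ if $x\in F^j$ and is empty otherwise. Then $h(x)\in K^j$ iff $x\in F^j$, so $D_T(h(x))\in K(h(x))=F(x)=\{A(x)\}$.
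\qed

\section{EWH in some other spaces}\label{other}

In the Cantor space, lightface sets are universal for the boldface classes, so the same diagonalization gives more.

\begin{Theorem}\label{cantor}
The EWH of $k$-partitions in $\calC$ strongly uniformly does not collapse.
\end{Theorem}

{\em Proof.} Define $K$ and $D_T\in\Sigma(\calC,T)$ as in Theorem \ref{main}, using a computable surjection from $\calC$ onto $\calC^r$ and the sets $S^n\subseteq\calC\times\calC$. By (U), the point $e$ now exists for every $T$-tuple in the boldface base. Hence $D_T$ agrees somewhere with every member of $\bfSig(\calC,T)$. By Corollary \ref{compl}(3) for the boldface base, $D_T\notin\bfSig(\calC,V)$ whenever $T\not\leq_hV$.
\qed

\medskip

The witnesses extend to any space containing a suitable copy of $\calC$. Let $[u]\subseteq\calC$ be the set of infinite extensions of a binary string $u$.

\begin{Theorem}\label{scheme}
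Let $\{O_u\}_{u\in2^{<\omega}}$ be uniformly effectively open sets in an effective space $X$ such that $O_\varepsilon=X$ and $O_{u0},O_{u1}$ are disjoint subsets of $O_u$. Suppose that a continuous $f:\calC\to X$ satisfies $f([u])\subseteq O_u$ for all $u$. Then the EWH of $k$-partitions in $X$ strongly uniformly does not collapse.
\end{Theorem}

{\em Proof.} Since $\Sigma^0_1(X)$ may lack the reduction property, we shrink it. Let $\calM_0$ consist of the sets $O(I)=\bigcup_{u\in I}O_u$, where $I\subseteq2^{<\omega}$ is computable and closed under extensions. On such $I$, the map $I\mapsto O(I)$ preserves finite unions and intersections. Given such sets $I_0,\ldots,I_l$ with union $I$, put $u\in I$ into $I'_i$ if $i$ is least such that $I_i$ contains the shortest prefix of $u$ lying in $I$. The $I'_i$ are computable and closed under extensions, and they form a reduct of the $I_i$. So $\calM_0$ has the reduction property. With $\calM_n=\Sigma^0_{1+n}(X)$ for $n>0$, we obtain a reducible base $\calM$ by (R).

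Every $\Sigma^0_{1+n}(\calC)$-set is the $f$-preimage of an $\calM_n$-set, uniformly in its index. Indeed, $f^{-1}(O_u)=[u]$. So the open set generated by a c.e.\ set of strings is $f^{-1}(O(I))$, where $u\in I$ iff some prefix of $u$ is enumerated within $|u|$ steps. The claim for $n>0$ follows by induction, as $f^{-1}$ preserves unions and differences.

Let a lightface $T$-tuple $F$ determine the witness $D_T$ of Theorem \ref{cantor}, and choose a $T$-tuple $G$ in $\calM$ with $F^j=f^{-1}(G^j)$ for all $j$. By Corollary \ref{compl}(1) there is $E\in\calM(X,T)\subseteq\Sigma(X,T)$ with $E(x)\in G(x)$ for all $x$. Since $G(f(z))=F(z)=\{D_T(z)\}$, we have $E\circ f=D_T$. Hence $E\in\bfSig(X,V)$ implies $D_T\in\bfSig(\calC,V)$, and therefore $T\leq_hV$.
\qed

\begin{Corollary}\label{spaces}
The EWH of $k$-partitions strongly uniformly does not collapse in $\calN$, in the domains $\bdom$ and $\cdom$ ($2\leq n<\omega$) of finite and infinite strings with the Scott topology, and in every nondegenerate interval of $\mathbb{R}$.
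\end{Corollary}

{\em Proof.} In the spaces of strings, let $f$ be the inclusion and $O_u$ the set of extensions of $u$. In an interval $X$, carry out the middle-thirds construction in a nondegenerate closed subinterval with rational endpoints. Let $J_u$ be the closed intervals of this construction, and let $f(z)$ be the common point of the $J_u$ with $u\sqsubset z$. For $u\neq\varepsilon$, let $O_u$ consist of the points of $X$ whose distance from $J_u$ is less than half the length of $J_u$.
\qed

\medskip

Theorem \ref{cantor} and Corollary \ref{spaces} contain all the assertions of \cite[Theorems 5 and 6]{s21} about levels named by $\calT_\omega(\bar{k})$.

Finally, in the Scott domain $P\omega$, where any two nonempty open sets meet, the EWH collapses for $k\geq3$. Let $T$ have a root labeled $0$ and two leaves labeled $1$ and $2$. Let $V$ have the nodes $\varepsilon,0,00,1,10$, labeled $1,0,1,0,2$ respectively. No node of $V$ labeled $0$ has both labels $1$ and $2$ among its extensions, so $T\not\leq_hV$. If $A\in\Sigma(P\omega,T)$, then $A^{-1}(1)$ and $A^{-1}(2)$ are disjoint effectively open sets, so one of them is empty. If $A^{-1}(2)=\emptyset$, the sets $U_\varepsilon=U_0=P\omega$, $U_{00}=A^{-1}(1)$ and $U_1=U_{10}=\emptyset$ show that $A\in\Sigma(P\omega,V)$. If $A^{-1}(1)=\emptyset$, we use the other branch of $V$ in the same way. Thus $\Sigma(P\omega,T)\subseteq\Sigma(P\omega,V)$.

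\end{document}
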